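\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Uniqueness of the Extremal Hermitian\\[2mm] Self-Dual Code of Length 30}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{\baselineskip}
\noindent
{\bf ABSTRACT}
We prove that the extended quadratic-residue code is the only Hermitian
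self-dual $[30,15,12]$ code over $\F_4$. Arithmetic properties of the vector
fixed by such a code in a tensor power of the representation of the quaternion
group lead to a conference matrix of order 30. This matrix determines the code,
and it is shown to be the Paley matrix. No automorphisms are assumed and no
computer search is used.

\section{Introduction}

In 1969 Assmus and Mattson \cite{AM} obtained 5-designs from the extended
quadratic-residue code $Q_{30}$ over $\F_4$, which has parameters $[30,15,12]$.
MacWilliams, Odlyzko, Sloane and Ward \cite{MOSW} studied it as a Hermitian
self-dual code. A code of that kind of length $n$ has minimal weight at most
$2\lfloor n/6\rfloor+2$ and is called extremal if equality holds; $Q_{30}$ is
the longest extremal one known.

The extremal codes have been classified for $n\le 22$ (\cite{MOSW}, \cite{CPS},
\cite{Huf97}, \cite{HM}), and computer searches have shown that there are none
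for $n=24$ and $n=26$ (\cite{LP}, \cite{Ost}). To our knowledge it has remained
open whether $Q_{30}$ is the only one of length 30; see the survey \cite{Huf05}.
By the mass formula there are more than $10^{21}$ inequivalent Hermitian
self-dual codes of this length. The corresponding question for the binary
quadratic-residue code of length 48 was answered by an exhaustive search in
\cite{HLTP}.

We show (Theorem \ref{main}) that $Q_{30}$ is unique. The main tool is the vector
$v\in(\C^2)^{\otimes n}$ fixed by the code, its stabilizer state in the sense of
\cite{CRSS}. We write it in the basis that diagonalizes multiplication of the
code by scalars. This is the basis of magic states of Bravyi and Kitaev
\cite{BK}. Its connection with weight enumerators is due to Rall \cite{Rall} and
to Kalra and Prakash \cite{KP}. The paper \cite{KP} is the closest to ours: there
the nonnegativity of the squared absolute values of the coordinates of $v$ is
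used to rule out extremal codes of lengths divisible by 12. Here we determine
some of the coordinates themselves.

The coordinates of $v$ are indexed by sets of positions. For an extremal code of
length 30, those indexed by triples can be scaled to Eisenstein integers of norm
7, and a congruence modulo 3 leaves only two values (Theorem \ref{twoval}).
Reduction modulo 2 then shows that the resulting colouring of triples comes from
a conference matrix and determines the code (Theorem \ref{conf}). Each word of
weight 12 imposes linear relations on these coordinates. The relations fix the
local structure of the associated strongly regular graph (Theorem \ref{hex}), and
in the last section we prove that only the Paley graph has this structure. The
argument needs linearity over $\F_4$, so it leaves open the classification of
additive self-dual codes with the same parameters.

\section{The fixed vector of a self-dual code}

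Let $\omega=e^{2\pi i/3}$, $\theta=\omega-\bar\omega=\sqrt{-3}$ and
$\E=\Z[\omega]$. We identify $\F_4$ with $\E/2\E$, keep the name $\omega$ for the
class of $\omega$, and let $\chi:\F_4\to\{0,1,\omega,\bar\omega\}\subset\E$ be the
multiplicative lift. Put $\Omega=\{1,\dots,n\}$. For $c\in\F_4^{\,n}$ and
$S\subseteq\Omega$ we write $\chi(c_S)=\prod_{i\in S}\chi(c_i)$.

Throughout, $C\le\F_4^{\,n}$ is a linear code which is self-dual for the form
$\sum c_i\bar c_i'$. Thus $|C|=2^n$ and all weights are even. Two codes are
\emph{equivalent} if one is obtained from the other by permuting coordinates and
multiplying them by nonzero scalars.

Define
$$q_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
q_\alpha=\frac1\theta\begin{pmatrix}1&2\overline{\chi(\alpha)}\\
\chi(\alpha)&-1\end{pmatrix}\quad(0\ne\alpha\in\F_4).$$
These matrices have determinant 1 and are unitary for the form
$x_0\bar y_0+2x_1\bar y_1$. For $\alpha\neq0$ they satisfy the quaternion
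relations
$$q_\alpha^2=-q_0,\qquad q_\alpha q_{\omega\alpha}=q_{\bar\omega\alpha},\qquad
q_\alpha q_{\bar\omega\alpha}=-q_{\omega\alpha}.$$
The coordinates of $x\in(\C^2)^{\otimes n}$ are written $x_S$, where
$S\subseteq\Omega$ is the set of factors with index 1. The Hermitian form is then
$\langle x,y\rangle=\sum_S2^{|S|}x_S\bar y_S$. Put
$$q_c=q_{c_1}\otimes\dots\otimes q_{c_n},\qquad \Pi=2^{-n}\sum_{c\in C}q_c .$$
The entries of $\Pi$ lie in $\E[1/6]$.

\begin{prop}\label{proj}
The matrix $\Pi$ is the orthogonal projection onto a line. A unit vector $v$ on
this line satisfies $q_cv=v$ for all $c\in C$, and
$$\Pi_{S,T}=2^{|T|}v_S\bar v_T .$$
\end{prop}

\begin{proof}
For $c,c'\in C$ let $n_j$ be the number of $i$ with $c_i'=\omega^jc_i\ne0$.
Orthogonality means that $n_0\equiv n_1\equiv n_2\pmod 2$. Hence
$q_cq_{c'}=(-1)^{n_0+n_2}q_{c+c'}=q_{c+c'}$. So $c\mapsto q_c$ is a unitary
representation of $C$, and $\Pi$ projects onto its fixed space. The trace of
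$\Pi$ is 1, because $q_c$ has trace 0 for $c\ne0$.
\end{proof}

\begin{rem}\label{scale}
(a) For $\beta\neq 0$ we have $q_{\beta\alpha}=Dq_\alpha D^{-1}$ with
$D=\diag(1,\chi(\beta))$. Multiplying the $i$-th coordinate of $C$ by $\beta$
therefore multiplies $v_S$ by $\chi(\beta)$ if $i\in S$ and leaves the other
$v_S$ unchanged.

(b) Since $\omega C=C$, we have
$\Pi_{S,\emptyset}=\omega^{|S|}\Pi_{S,\emptyset}$. So if $v_\emptyset\ne0$, then
$v_S=0$ unless 3 divides $|S|$.

(c) Since $q_{\bar\alpha}=-\overline{q_\alpha}$ for $\alpha\ne0$ and all weights
are even, the conjugate code $\bar C$ has fixed vector $\bar v$.
\end{rem}

For $K\subseteq\Omega$ and $I,J\subseteq K$ define
$$F^K_{I,J}(t)=\sum_{R\subseteq\Omega\setminus K}\Pi_{I\cup R,\,J\cup R}\;t^{|R|}.$$
Let $c|_K$ be the restriction of $c$ to $K$ and let $w(c)$ be the weight of $c$
outside $K$. Summing over $R$ one tensor factor at a time gives
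\begin{equation}\label{gen}
F^K_{I,J}(t)=2^{-n}\sum_{c\in C}\,(q_{c|_K})_{I,J}\,(1+t)^{n-|K|-w(c)}
\Bigl(\frac{1-t}{\theta}\Bigr)^{w(c)} .
\end{equation}
In particular, if $W(x,y)=\sum_{c\in C}x^{n-\wt(c)}y^{\wt(c)}$ is the Hamming
weight enumerator, then
\begin{equation}\label{diag}
\sum_{S}\Pi_{S,S}\,t^{|S|}=2^{-n}\,W\Bigl(1+t,\frac{1-t}{\theta}\Bigr).
\end{equation}
By Gleason's theorem for $\F_4$ (\cite{MMS}, \cite{MOSW}), $W$ is a polynomial in
$$g=x^2+3y^2\quad\text{and}\quad h=y^2(x^2-y^2)^2.$$
The substitution in \eqref{diag} sends $g$ to $4t$ and $h$ to
$-\frac{16}{27}(1-t^3)^2$.

\begin{exmp}
The hexacode has $W=g^3-9h$. The polynomial \eqref{diag} is
$(1+10t^3+t^6)/12$, so $|v_\emptyset|^2=1/12$.
\end{exmp}

\section{Extremal codes of length 30}

From now on $n=30$ and $C$ has minimal weight 12. The set of words of weight 12
is denoted by $C_{12}$, and a \emph{triple} is a 3-element subset of $\Omega$.

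\begin{lem}\label{abs}
We have $v_S=0$ unless $3$ divides $|S|$. Moreover
$$\Pi_{\emptyset,\emptyset}=\frac{3249}{108^5}\qquad\text{and}\qquad
\Pi_{K,K}=\frac{63}{2\cdot108^5}\quad\text{for every triple }K.$$
\end{lem}

\begin{proof}
The absence of the weights $2,4,\dots,10$ forces
$$W=g^{15}-45g^{12}h+585g^9h^2-2205g^6h^3+1485g^3h^4-3249h^5 .$$
So $108^5$ times the polynomial \eqref{diag} is congruent modulo $t^6$ to
$$3249(1-t^3)^{10}+108\cdot1485\,t^3\equiv3249+127890\,t^3 .$$
This gives $\Pi_{\emptyset,\emptyset}$, and Remark \ref{scale}(b) gives the first
assertion. As $127890/\binom{30}{3}=63/2$, it remains to see that
$$\Pi_{K,K}=2^{-30}\sum_{c\in C}\theta^{-\wt(c)}(-1)^{|K\cap\,\supp c|}$$
is the same for all triples. We use the argument of \cite{AM}. The code obtained
by shortening $C$ at $j$ positions, $1\le j\le3$, has dimension $15-j$ and dual
distance at least 9. Its nonzero weights are among the nine numbers
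$12,14,\dots,28$. The first nine MacWilliams identities therefore determine its
weight distribution, whichever positions are chosen. Now apply inclusion and
exclusion.
\end{proof}

\begin{lem}\label{rel}
Let $K=\{i,j,k\}$ be a triple.
\begin{itemize}
\item[(a)] $\sum_{c\in C_{12}}\chi(c_i)\overline{\chi(c_j)}=0$.
\item[(b)] $\sum_{x\notin K}v_{\{i,k,x\}}\,\bar v_{\{j,k,x\}}=0$.
\item[(c)] $\sum_{c\in C_{12}}\chi(c_K)=2^{12}3^{15}\,v_K\bar v_\emptyset$, and
this element of $\E$ has odd norm.
\end{itemize}
\end{lem}

\begin{proof}
Let $I\ne J$ be subsets of a set $L$ with $|L|\le 3$. The zero word does not
contribute to $F^L_{I,J}$, so by \eqref{gen} this polynomial is divisible by
$(1-t)^{12-|L|}$. By Lemma \ref{abs} it has the form $t^ef(t^3)$, where
$e\in\{0,1,2\}$ and $e\equiv-|I|\pmod3$. Hence it is divisible by
$t^e(1-t^3)^{12-|L|}$. Its degree is at most $30-|L|$.

For $L=\{i,j\}$, $I=\{i\}$, $J=\{j\}$ the divisor has degree 32, so
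$F^L_{I,J}=0$. Dividing \eqref{gen} by $(1-t)^{10}$ and setting $t=1$ gives (a).

For $L=K$, $I=\{i,k\}$, $J=\{j,k\}$ the divisor has degree 28, so again
$F^L_{I,J}=0$. The coefficient of $t$ gives (b).

For $L=I=K$, $J=\emptyset$ we obtain $F^L_{I,J}=\Pi_{K,\emptyset}(1-t^3)^9$.
Dividing \eqref{gen} by $(1-t)^9$ and setting $t=1$ gives
$3^9\,\Pi_{K,\emptyset}=2^{-12}\theta^{-12}\sum_{c\in C_{12}}\chi(c_K)$. This is
the formula in (c). By Lemma \ref{abs} the norm is $63\cdot3249$.
\end{proof}

Let $\rho=1+3\omega$. Then $\rho\bar\rho=7$ and
$\rho\equiv\bar\rho\equiv1\pmod3$.

\begin{thm}\label{twoval}
After the coordinates of $C$ are multiplied by suitable nonzero scalars, there is
a multiple $a$ of $v$ with $a_K\in\{\rho,\bar\rho\}$ for every triple $K$.
\end{thm}

\begin{proof}
For triples $K,L$ the quotient $r=v_K/v_L=\Pi_{K,L}/\Pi_{L,L}$ satisfies
$r\bar r=1$ and $7r\in\E[1/6]$, by Lemma \ref{abs}. Since $r^{-1}=\bar r$, it is
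a unit at all primes of $\E$ not dividing 42. It is also a unit at $2$ and
$\theta$, because these primes are fixed by conjugation. Thus $r$ is a unit of
$\E$ times $(\rho/\bar\rho)^m$ with $|m|\le1$. Choose $L$ such that $m\ge0$ for
all $K$, and put $a=\bar\rho\,v/v_L$. Then $a$ has coordinates in $\Q(\omega)$,
and each $a_K$ is a unit times $\rho$ or $\bar\rho$. From
$8|a_K|^2=\Pi_{K,K}\langle a,a\rangle$ we find
$$\langle a,a\rangle=2^{14}3^{13}.$$

Let $\OO$ be the localization of $\E$ at $\theta$, and put
$$\Lambda_1=\{(x_0,x_1)\in\OO^2\mid x_0\equiv x_1 \bmod\theta\},\qquad
\Lambda=\Lambda_1^{\otimes30}.$$
The lattice $\Lambda_1$ has the basis $(1,1),(0,\theta)$, which $q_1$ maps to
$(-\theta,0),(2,-1)$. It is also stable under $\diag(1,\omega)$, hence under all
$q_\alpha$. Therefore $\Pi\Lambda\subseteq\Lambda$, and $\Pi\Lambda$ is an
orthogonal summand of $\Lambda$. The Gram matrix of $\Lambda_1$ is
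$$\theta\begin{pmatrix}-\theta&-2\\2&-2\theta\end{pmatrix},$$
which is $\theta$ times an invertible matrix over $\OO$. So a generator of
$\Pi\Lambda$ has norm $3^{15}$ times a unit of $\OO$. It follows that
$3a\in\Lambda$.

Every $x\in\Lambda$ satisfies
$\sum_{S\subseteq T}(-1)^{|S|}x_S\in\theta^{|T|}\OO$ for all $T$, as one checks
on pure tensors. For $x=3a$ and $|T|=3,4$ this reads
$$a_K\equiv a_\emptyset\pmod\theta,\qquad
\sum_{K\subset T,\ |K|=3}a_K\equiv a_\emptyset\pmod3\quad(|T|=4).$$
So $a_\emptyset$ is a unit of $\OO$, and
$a_K\equiv a_\emptyset(1+\theta e_K)\pmod 3$ for a function $e$ from triples to
$\F_3$ whose sum over the triples of any 4-set is zero.

By Wilson's theorem \cite{Wil}, the rank over $\F_p$ of the inclusion matrix of
$t$-subsets and $k$-subsets of an $n$-set, $t\le\min(k,n-k)$, is the sum of
$\binom ni-\binom n{i-1}$ over those $0\le i\le t$ for which $p$ does not divide
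$\binom{k-i}{t-i}$. For $p=t=3$ and $k=4$ only $i=1$ is omitted, so the functions
$e$ as above form a space of dimension 29. The functions
$K\mapsto\sum_{i\in K}s_i$ with $s\in\F_3^{30}$ belong to this space, and they
also form a space of dimension 29. Hence $e_K=\sum_{i\in K}s_i$ for some $s$.

Multiply the $i$-th coordinate of $C$ by $\omega^{s_i}$. Since
$\omega\equiv1-\theta\pmod3$, Remark \ref{scale}(a) shows that now
$a_K\equiv a_\emptyset\pmod3$ for all $K$. The six units of $\E$ are distinct
modulo 3. So there is a single unit $u$ with $a_K\in\{u\rho,u\bar\rho\}$ for all
$K$, and we divide $a$ by $u$.
\end{proof}

We keep this normalization and define signs $\eps_K=\pm1$ by
\begin{equation}\label{eps}
a_K=1+3\omega^{\eps_K}=\frac{-1+3\theta\eps_K}{2}.
\end{equation}
Then $a_K\equiv\omega^{-\eps_K}\pmod2$. We write $\eps_{ijk}$ for
$\eps_{\{i,j,k\}}$. By Remark \ref{scale}(c), replacing $C$ by $\bar C$ changes
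all the signs.

\section{The conference matrix of the code}

For $i\ne j$ define $w_{ij}\in\F_4^{30}$ by
$$w_{ij}(i)=w_{ij}(j)=0,\qquad w_{ij}(x)=\omega^{-\eps_{ijx}}\quad(x\ne i,j).$$

\begin{thm}\label{conf}
The words $w_{ij}$ span $C$, and $C$ contains the all-ones word $\1$. There is a
symmetric matrix $M$ with zero diagonal and all other entries $\pm1$ such that
$$\eps_{ijk}=M_{ij}M_{ik}M_{jk}\qquad\text{and}\qquad M^2=29I .$$
\end{thm}

\begin{proof}
Consider the codeword $\sum_{c\in C_{12}}c_ic_j\,c$. Since $c_i^2=\bar c_i$, its
coordinates at $i$ and $j$ vanish by Lemma \ref{rel}(a). By Lemma \ref{rel}(c)
its coordinate at any other $x$ is the class of $a_{\{i,j,x\}}$ modulo 2,
multiplied by a nonzero constant independent of $x$. Hence $w_{ij}\in C$.

Next we show that a word $b\in C$ with all entries in $\F_2$ is constant. The
trace from $\F_4$ to $\F_2$ is 1 on $\omega$ and $\bar\omega$. Taking the trace
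of the inner product of $w_{ij}$ and $b$ therefore gives
$\sum_{x\ne i,j}b_x=0$. So $b_i+b_j$ is the same for all pairs $i\neq j$, and $b$
is constant.

For a triple $K=\{i,j,k\}$ put $u_K=w_{ij}+w_{ik}+w_{jk}$. This word has the
value $\omega^{-\eps_K}$ on $K$ and the value
$\omega^{-\eps_{ijx}\eps_{ikx}\eps_{jkx}}$ at $x\notin K$. For any triple $L$ the
word $u_K+u_L$ has entries in $\F_2$, so it is constant, and hence $u_K$ is
constant on $L$. As $L$ is arbitrary, $u_K$ is constant. Thus $\1\in C$ and
$$\eps_{ijx}\eps_{ikx}\eps_{jkx}=\eps_{ijk}.$$
In other words the signs form a two-graph (see \cite{Sei}). Fix a point
$\infty\in\Omega$ and put $M_{\infty i}=M_{i\infty}=1$ and
$M_{ij}=\eps_{\infty ij}$ for distinct $i,j\ne\infty$. Then
$\eps_{ijk}=M_{ij}M_{ik}M_{jk}$ for all triples.

By \eqref{eps}, the real part of Lemma \ref{rel}(b) says
$\sum_{x\notin K}(1+27\eps_{ikx}\eps_{jkx})=0$. There are 27 terms, so
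$M_{ik}M_{jk}\sum_{x\notin K}M_{ix}M_{jx}=-1$. This means $(M^2)_{ij}=0$.

Finally, the coordinatewise traces of the $w_{ij}$ are the binary words of
weight 28. They span the even weight code, of dimension 29, while $\1$ has
trace zero. So the $w_{ij}$ and $\1$ span an $\F_2$-space of dimension at least
30, which must be $C$. Since $\1$ is a scalar multiple of $u_K$, the $w_{ij}$
span $C$ over $\F_4$.
\end{proof}

Changing the sign of a row of $M$ and of the corresponding column is called
\emph{switching}. It preserves both identities in Theorem \ref{conf}.

\begin{defn}
The graph $\Gamma$ has vertex set $\Omega\setminus\{\infty\}$, with $i$ and $j$
adjacent if $\eps_{\infty ij}=1$.
\end{defn}

The graph $\Gamma$ determines all the signs, and hence the code. The equation
$M^2=29I$ says that $\Gamma$ is regular of degree 14 and that its adjacency
matrix $G$ satisfies
\begin{equation}\label{srg}
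G^2+G=7I+7J,
\end{equation}
where from now on $J$ is the all-ones matrix. So $\Gamma$ and its complement are
strongly regular with parameters $(29,14,6,7)$.

\section{Words of minimal weight}

Our aim here is the following restriction on $\Gamma$.

\begin{thm}\label{hex}
In $\Gamma$, and also in its complement, the common neighbours of any two
adjacent vertices induce a hexagon.
\end{thm}

We first draw a consequence from the equation $q_ca=a$ for a single word $c$.

\begin{lem}\label{local}
Let $c\in C_{12}$. The sum
$$\mu_i=\sum_{K}\overline{\chi(c_K)}\,a_K,$$
taken over the triples $K$ with $i\in K\subset\supp c$, has the same value for
all $i\in\supp c$.
\end{lem}

\begin{proof}
Put $b_S=\overline{\chi(c_S)}\,a_S$ for $S\subseteq\supp c$. Since $q_ca=a$, the
formula in Remark \ref{scale}(a) shows that $b$ is fixed by $q_1^{\otimes12}$.
Take two positions $i,j$ in the support, and for
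$R\subseteq\supp c\setminus\{i,j\}$ put $b'_R=b_{R\cup\{i\}}-b_{R\cup\{j\}}$. As
$\det q_1=1$, the vector $b'$ is fixed by $q_1^{\otimes10}$. So the form
$f(X,Y)=\sum_Rb'_RX^{10-|R|}Y^{|R|}$ satisfies
$$f(X,Y)=f\Bigl(\frac{X+Y}{\theta},\frac{2X-Y}{\theta}\Bigr).$$
Only $|R|=2,5,8$ contribute, so $f=X^2Y^2f_0(X^3,Y^3)$ with a binary quadratic
form $f_0$. By the displayed identity $f$ is also divisible by
$(X+Y)^2(2X-Y)^2$. Hence $f_0$ has double zeros at $(1:-1)$ and at $(1:8)$, and
so $f=0$. The coefficient of $X^8Y^2$ in $f$ is $\mu_i-\mu_j$.
\end{proof}

Call a subset of $\Omega$ \emph{homogeneous} if all its triples have the same
sign. For a homogeneous 4-set $U$ let $\nu(U)$ be the number of homogeneous
5-sets containing it.

\begin{lem}\label{nu}
For every homogeneous $4$-set $U$ we have $1\le\nu(U)\le2$.
\end{lem}

\begin{proof}
Let $U=\{1,2,3,4\}$ and $\nu=\nu(U)$. Passing to $\bar C$ if necessary, we may
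assume that the sign is $+1$, and after switching that $M_{ij}=1$ for distinct
$i,j\in U$. For $x\notin U$ the sum $\sum_{i\in U}M_{ix}$ is $\pm4$ for exactly
$\nu$ points $x$. Let $V$ be the set of $x\notin U$ where it is $\pm2$. The sum
of the four rows of $M$ indexed by $U$ has squared length $4\cdot29$, so
$$116=4\cdot9+16\nu+4|V|,\qquad\text{that is,}\qquad|V|=20-4\nu .$$
The word $c=w_{12}+w_{34}$ has the value $\bar\omega$ on $U$, the value 1 on $V$,
and is zero elsewhere. Thus $\wt(c)=24-4\nu$ and $\wt(c+\1)=10+4\nu$. Both words
are nonzero, and so $1\le\nu\le3$.

Suppose that $\nu=3$. Then $|V|=8$ and $c\in C_{12}$. Let $T_k$ be the sum of the
$a_K$ over the triples $K\subset U\cup V$ with $|K\cap U|=k$, and let $\mu$ be the
common value in Lemma \ref{local}. Summing $\mu_i$ over $U$ and over $U\cup V$
gives
$$4\mu=\sum_kk\,\omega^kT_k,\qquad12\mu=3\sum_k\omega^kT_k .$$
Hence $T_0=\omega^2T_2+2T_3$. Now $T_3=4\rho$. For each $x\in V$, three of the
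six signs $\eps_{ijx}=M_{ix}M_{jx}$ with $i,j\in U$ are positive and three are
negative, so $T_2=-24$ by \eqref{eps}. It follows that $T_0=8\rho-24\omega^2$ has
real part 8. But $T_0$ is a sum of $\binom83$ numbers with real part $-1/2$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hex}]
Let $P$ be a homogeneous 5-set. As before we may assume $M_{ij}=1$ for distinct
$i,j\in P$. Let $\alpha$ and $\beta$ be the numbers of $x\notin P$ for which
$\sum_{i\in P}M_{ix}$ is $\pm3$ and $\pm5$, respectively. Then
$5\cdot29=5\cdot16+25+8\alpha+24\beta$, so $\alpha+3\beta=5$. Summing over the
five 4-subsets of $P$, we get
$$\sum_{U\subset P}\nu(U)=5+\alpha+5\beta=10+2\beta .$$
Lemma \ref{nu} forces $\beta=0$ and $\nu(U)=2$ for all five. So there is no
homogeneous 6-set. By the same lemma every homogeneous 4-set lies in some $P$, so
$\nu(U)=2$ always.

Adjoining $\infty$ to a set of vertices gives a homogeneous set exactly when that
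set is a clique of $\Gamma$ or of its complement. In both graphs, therefore, each
triangle lies in exactly two 4-cliques and there is no 5-clique. The six common
neighbours of two adjacent vertices thus induce a 2-regular graph without
triangles, which is a hexagon.
\end{proof}

\section{The Paley graph}

\begin{exmp}\label{paley}
The Paley graph on $\F_{29}$ has the property in Theorem \ref{hex}. It is
edge-transitive and self-complementary, and the common neighbours of 0 and 1
induce the hexagon $5,6,7,23,24,25$.
\end{exmp}

A graph is \emph{locally hexagonal} if the neighbours of each vertex induce a
hexagon. One example is the graph $\Delta_0$ on $\Z/14\Z$ in which two vertices
are adjacent if their difference is $\pm1$, $\pm2$ or $\pm6$. Graphs of this kind
triangulate a torus or a Klein bottle, and such triangulations are well
understood (compare \cite{Tho}). We prove the case that we need.

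\begin{lem}\label{klein}
Let $\Delta$ be a locally hexagonal graph on $14$ vertices with adjacency matrix
$A$. If $d(\Delta)=\det(7I+6J-A-A^2)$ is the square of an integer, then
$\Delta\cong\Delta_0$.
\end{lem}

\begin{proof}
Each component has at least 8 vertices, so $\Delta$ is connected. Filling in its
triangles with equilateral triangles of side 1 gives a closed flat surface. Hence
$\Delta$ is the quotient of the triangular tessellation of the plane by a group
$H$ of symmetries acting freely. Closed walks of length at most 3 in $\Delta$ are
contractible on the surface. So every nontrivial element of $H$ moves every
vertex to a vertex at graph distance at least 4.

Consider first any 6-regular circulant graph on $\Z/14\Z$. Let $\lambda_k$ be its
eigenvalue on the character $x\mapsto e^{\pi ikx/7}$. Then
$$d=49\,(7-\lambda_7-\lambda_7^2)\,z^2,\qquad
z=\prod_{k=1}^6(7-\lambda_k-\lambda_k^2).$$
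The number $z$ is a rational integer by Galois invariance. It is nonzero, because
the $\lambda_k$ lie in the cubic field $\Q(\cos\frac\pi7)$, which does not contain
$\sqrt{29}$.

If $H$ consists of translations, then $\Delta$ is a circulant with differences
$\pm x,\pm y,\pm(x+y)$, where $x$ and $y$ generate $\Z/14\Z$. Exactly two of
$x,y,x+y$ are odd, so $\lambda_7=-2$ and $d(\Delta)=5\cdot49z^2$ is not a square.
For $\Delta_0$ we have $\lambda_7=2$, and $d(\Delta_0)$ is a square. It is
therefore enough to show that at most one graph arises when $H$ does not consist
of translations.

In that case $H$ is generated by a glide reflection $\gamma$ and a translation
$\tau$ perpendicular to its axis. One of the translations $\gamma^2,\tau$ is
parallel to an edge. It has integer length $p$ and moves vertices by graph
distance $p$. The other has length $m\sqrt3$ for an integer $m$ and moves
vertices by graph distance $2m$. The quotient has $pm=14$ vertices, and $p\ge4$,
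$m\ge2$. So $p=7$ and $m=2$.

If $\gamma^2$ had length $2\sqrt3$, then $\gamma$ would move a vertex lying
within $1/2$ of its axis by graph distance 2. So the axis is parallel to an edge
and $\gamma$ glides by $7/2$. As this is not an integer, the axis lies midway
between two adjacent rows of vertices. This determines $H$ up to conjugacy in the
symmetry group of the tessellation.
\end{proof}

\begin{prop}\label{unique}
Let $\Gamma$ be any strongly regular graph with parameters $(29,14,6,7)$ that has
the property in Theorem \ref{hex}. Then $\Gamma$ is the Paley graph.
\end{prop}

\begin{proof}
By Example \ref{paley} it suffices to show that $\Gamma$ is unique. Fix a vertex.
Let $A$ be the adjacency matrix of the graph on its 14 neighbours, $A'$ that of
the complementary graph on its 14 non-neighbours, and $X$ the matrix of
adjacencies between the two sets. Both $A$ and $A'$ describe locally hexagonal
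graphs, and $X$ has row sums 7. Equation \eqref{srg} gives
\begin{equation}\label{blocks}
XX^{T}=7I+6J-A-A^2,\qquad AX=XA' .
\end{equation}
By Lemma \ref{klein}, applied to $\Gamma$ and to its complement, we can label
both sets by $\Z/14\Z$ so that $A=A'$ is the adjacency matrix of $\Delta_0$. It
remains to determine $X$.

The eigenvalues $\lambda_0,\dots,\lambda_7$ of $\Delta_0$ are, to two decimals,
$$6,\quad1.25,\quad2.05,\quad-1.80,\quad-2.69,\quad-0.45,\quad-2.36,\quad2 .$$
They are distinct, so the eigenspaces of $A$ are pairwise inequivalent absolutely
irreducible modules for the dihedral group of the maps $x\mapsto\pm x+y$. The
centralizer of $A$ is therefore spanned by the permutation matrices of this
group. Thus $X_{xy}=f(x-y)+f'(x+y)$ for real functions $f,f'$. Every pair of
residues of the same parity occurs as $(x-y,x+y)$, and $X$ takes only two values.
So on each parity class one of $f,f'$ is constant.

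Let $R$ be the matrix of $x\mapsto-x$. We have shown that $X$ is the sum of two
terms, one for each parity of $x-y$, each of the form $Z$ or $ZR$ with a
circulant $(0,1)$-matrix $Z$. Suppose that $X=Z_1+Z_2R$. Then
$$XX^T=Z_1Z_1^T+Z_2Z_2^T+2Z_1Z_2R,$$
so $Z_1Z_2R$ is circulant. Since $R$ interchanges a character of order 7 with its
inverse, $Z_1$ or $Z_2$ must annihilate such a character. By the irreducibility
of the seventh cyclotomic polynomial, that $Z_i$ is constant on its parity class,
and then $Z_i=Z_iR$. In all cases, therefore, $X$ or $XR$ is circulant. After
relabelling the non-neighbours we may assume that $X_{xy}=1$ exactly when $x-y$
lies in a certain 7-element set $D\subset\Z/14\Z$. We are still free to translate
$D$ and to replace it by $-D$.

By \eqref{blocks}, the number of representations of a residue as a difference of
two elements of $D$ is as follows.
$$\begin{array}{|c|c|c|c|c|c|c|c|}
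\hline
\text{residue}&\pm1&\pm2&\pm3&\pm4&\pm5&\pm6&7\\ \hline
\text{number}&3&3&4&3&4&3&2\\ \hline
\end{array}$$
There are 18 nonzero even differences, so after a translation $D$ has three odd
and four even elements. Let $P$ consist of the odd elements of $D$ and $Q$ of the
even residues not in $D$, both reduced modulo 7. The even columns of the table
say that each nonzero element of $\Z/7\Z$ occurs twice in total as a difference
within $P$ or within $Q$.

A 3-subset of $\Z/7\Z$ is either a translate of $\pm T$, where $T=\{1,2,4\}$, or
an arithmetic progression. In the first case every nonzero difference occurs
once. A progression with step $s$ has the differences $s,2s,3s$ with
multiplicities $2,1,0$. If one of $P,Q$ were such a progression, the other would
have multiplicities $0,1,2$. It would then be a progression with step $3s$, in
which $s=-6s$ does occur. Hence $P$ and $Q$ are translates of $\pm T$.

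Let $N(x)$ be the number of pairs in $P\times Q$ with difference $x$. The table
entry at an odd residue $x$ is $6-N(x)-N(-x)$. So $N(0)=2$ and $N(1)+N(-1)=3$.
Two translates of $T$ meet in one or three points, so $P$ is not a translate of
$Q$. Negating $D$ if necessary and translating it by an even residue, we may take
$Q=-T$ and $P=T+\delta$. The sums in $T+T$ represent $1,2,4$ once each and
$3,5,6$ twice each. Thus $N(0)=2$ gives $\delta\in\{1,2,4\}$, and for these
values $N(1)+N(-1)$ is $2,3,2$, respectively. So $\delta=2$, and $D$ is
determined.
\end{proof}

We can now classify the codes.

\begin{thm}\label{main}
Every Hermitian self-dual code over $\F_4$ of length $30$ and minimal weight $12$
is equivalent to the extended quadratic-residue code $Q_{30}$.
\end{thm}

\begin{proof}
Normalize the code as in Theorem \ref{twoval}. By Theorem \ref{conf} it is
determined by its graph $\Gamma$. By Theorem \ref{hex} and Proposition
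\ref{unique}, $\Gamma$ is the Paley graph. So any two such codes are equivalent,
and $Q_{30}$ is one of them (\cite{AM}, \cite{MOSW}).
\end{proof}

\begin{cor}
Up to equivalence there is exactly one Hermitian self-orthogonal $[29,14]$ code
over $\F_4$ whose dual has minimal weight $11$. In the language of \cite{CRSS},
the pure linear quantum codes with parameters $[[30,0,12]]$ and $[[29,1,11]]$ are
unique.
\end{cor}

\begin{proof}
Let $B$ be such a code and write $B^\perp=B\oplus\F_4u$. The weight of $u$ is odd,
since $B^\perp$ is too large to be self-orthogonal. So $(B,0)$ and $(u,1)$ span a
Hermitian self-dual code of length 30. Its nonzero weights are even and at least
11, so it is equivalent to $Q_{30}$. Thus $B$ is obtained by shortening $Q_{30}$
at one position. The automorphism group of $Q_{30}$ is transitive on the
positions, so the choice of position does not matter. Conversely, the shortened
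code has the stated properties.
\end{proof}

\end{document}
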